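\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[a4paper]{geometry}
\setenumerate[1]{label={\arabic*)}}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\stZ}{\mathcal Z}
\newcommand{\alA}{\mathscr A}
\newcommand{\alB}{\mathscr B}
\newcommand{\alE}{\mathscr E}
\newcommand{\GCov}{G\textup{-Cov}}
\newcommand{\GHilb}{G\textup{-Hilb}}
\newcommand{\Bi}{\mathrm B}
\newcommand{\Di}{\mathrm D}
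\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\LAlg}{LAlg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Murphy's law for ramified Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every singularity of finite type over $\Z$ occurs on the stack of $G$-covers for all nonabelian linearly reductive groups $G$ of sufficiently large order. We also prove that every reduced and equidimensional singularity defined over the prime field occurs on the main component of this stack, the closure of the torsors, for instance for $G=A_4\times\mu_N$ and for large symmetric groups. The same results hold for $G$-Hilbert schemes and for their coherent components. All of them fail for abelian groups.
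\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field and $G$ a finite linearly reductive group scheme over $k$. Following Tonini \cite{Ton14}, a \emph{$G$-cover} of a scheme $T$ is a finite locally free morphism $X\to T$, with an action of $G$ on $X$ over $T$, whose sheaf of algebras is locally the regular representation. These objects form an algebraic stack $\GCov$ of finite type. The torsors form an open substack $\Bi G$, whose schematic closure $\stZ_G$ is called the \emph{main component}. Describing $\GCov$ amounts to finding building data for Galois covers, as Pardini did for normal abelian covers \cite{Par91}.

For abelian $G$ the stack $\GCov$ is cut out by binomials and $\stZ_G$ is toric \cite{Ton14}. For general $G$, Tonini \cite{Ton17} identifies $G$-covers with certain lax monoidal functors on the representations of $G$. The building data are thus a vector bundle for each irreducible representation and a list of multiplication maps, and the whole difficulty lies in the equations that these maps satisfy. The basic general result on those equations is the following.

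\begin{thm*}[{\cite[Theorem B]{Ton17}}]
For nonabelian $G$, the stack $\GCov$ has more than one irreducible component.
\end{thm*}

This leaves room for a reasonable geometry, and the smallest case is indeed well behaved: for $G=S_3$ there are two components, and the stack is smooth away from a single point \cite{Ton21}. We show that this is special to small groups. The equations of nonabelian covers are universal, in the sense of Vakil's Murphy's law \cite{Vak06}.

Say that an algebraic stack $\mathcal X$ \emph{realizes} a scheme $S$ if there is a scheme $U$ with a smooth morphism $U\to\mathcal X$ and a smooth surjective morphism $U\to S$. Then each singularity type of $S$, nilpotents included, occurs on $\mathcal X$.

\begin{mainthm}\label{A}
Let $S$ be a scheme of finite type over $\Z$. There is an integer $n$, depending only on $S$, such that $\GCov$ realizes $S_k$ for every algebraically closed field $k$ and every nonabelian finite linearly reductive group scheme $G$ over $k$ of order at least $n$.
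\end{mainthm}

Over the complex numbers, a given singularity defined over $\Z$ therefore occurs for all but finitely many nonabelian finite groups. The dihedral groups already produce every singularity, and so do the groups $Q_8\times(\Z/2\Z)^m$ and any infinite family of nonabelian simple groups. The dichotomy is sharp: a normal singularity which is not Cohen--Macaulay occurs for no abelian group (see \ref{rem:abelian}). We prove Theorem \ref{A} over a base ring (see \ref{thm:Aring}). Among its consequences are generically nonreduced components, and covers in characteristic $p\nmid|G|$ that do not lift modulo $p^2$ (see \ref{cor:A}).

One could hope that such behaviour is confined to the extra components. A cover of a variety which is generically a torsor, in particular a flat Galois cover in the classical sense, only sees $\stZ_G$. Our second result says that $\stZ_G$ is universal as well.

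\begin{mainthm}\label{B}
Let $X$ be a reduced and equidimensional scheme of finite type over the prime field of $k$. There is an integer $n$, depending only on $X$, with the following property. Let $F$ be a finite group of order invertible in $k$ which has an irreducible representation of dimension at least $3$, and let $N\geq n$. If a finite linearly reductive group scheme $G$ contains $F\times\mu_N$ as an open and closed subgroup, then $\stZ_G$ realizes $X_k$.
\end{mainthm}

Since $\stZ_G$ is integral, any connected scheme of finite type that it realizes is reduced and equidimensional, so these two hypotheses cannot be dropped. In characteristic zero the theorem applies to $A_4\times\mu_N$ for all large $N$, and hence to all large alternating and symmetric groups. Unlike Theorem \ref{A}, it does not cover every large nonabelian group. For instance we do not know whether its conclusion holds for dihedral groups.

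Both theorems pass to equivariant Hilbert schemes. For a representation $W$ of $G$, let $\GHilb(W)$ be the scheme of $G$-stable subschemes of $W$ that are $G$-covers of the base. The closure $\Hilb^G(W)$ of the free orbits is called the coherent component. It is the birational model of $W/G$ studied by Nakamura \cite{Nak01}.

\begin{mainthm}\label{C}
Let $W$ be a representation of $G$ containing the regular one. Then Theorem \ref{A} holds with $\GHilb(W)$ in place of $\GCov$, and Theorem \ref{B} holds with $\Hilb^G(W)$ in place of $\stZ_G$.
\end{mainthm}

Craw, Maclagan and Thomas \cite{CMT07} found abelian groups for which $\GHilb$ is reducible and others for which $\Hilb^G$ is not normal. For finite schemes without a group action, Erman \cite{Erm12} proved Murphy's law for the strata with fixed Hilbert function, and Jelisiejew \cite{Jel20} proved it up to retraction for the Hilbert scheme of points. On the smoothable component of that scheme, which is the analogue of $\stZ_G$, non-Gorenstein points have recently been found \cite{GM26}. Our statements involve neither a stratification nor a retraction.

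The proof of Theorem \ref{A} starts from an idea of \cite{Ton17}: induction from an abelian subgroup $H$ is \'etale, and it can turn an $H$-algebra which is not an $H$-cover into a $G$-cover. In general this only gives graded algebras with pieces of rank at most $2$, and almost every degree has to be occupied. We encode $S$ in a small algebra of this kind and fill the remaining degrees by a random construction that adds only free parameters. For Theorem \ref{B} we find smooth charts of $\stZ_G$ which are deformations to the normal cone of incidence schemes, and we show that such deformation spaces have all reduced and equidimensional singularities.

The paper is arranged as follows. Sections 1 and 2 construct the graded algebras, and Section 3 deduces Theorem \ref{A}. Section 4 deals with deformations to the normal cone. Theorems \ref{B} and \ref{C} are proved in Section 5.

\section*{Notation}

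Algebras are commutative, associative and unital. For a finite abelian group $M$ we write $\Di(M)$ for the diagonalizable group scheme with characters $M$, so that $\Di(M)$-algebras are $M$-graded algebras. A subbundle is a subsheaf which is locally a direct summand.

The relation ``realizes'' is transitive, as one sees by taking a fiber product. A stack which realizes the members of an open covering of $S$ realizes $S$. Replacing a scheme by the disjoint union of a finite affine covering, we may and will assume that $S$ and $X$ in Theorems \ref{A} and \ref{B} are affine.

Let $G$ be a finite, flat, finitely presented and linearly reductive group scheme over a ring $R$. We write $\LAlg^G_R$ for the stack of finite locally free algebras with an action of $G$. For an open and closed subgroup $H$ we put $\ind_H^G\alB=(\alB\otimes R[G])^H$. We use the following facts from \cite[Proposition 1.5, Theorem 2.1, Lemma 3.6]{Ton17}.
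\begin{enumerate}
\item[(T1)] The stack $\LAlg^G_R$ is algebraic and $\GCov$ is open in it.
\item[(T2)] The morphism $\ind_H^G\colon\LAlg^H_R\to\LAlg^G_R$ is \'etale, and the preimage of $\stZ_G$ is $\stZ_H$.
\end{enumerate}

\section{Graded algebras from representations of posets}

In this section we fix an affine scheme $S$ of finite type over $\Z$ and encode it in a family of graded algebras whose pieces have rank at most $2$.

\begin{defn}
Let $P$ be a finite poset and $r\colon P\to\{1,2\}$ a function. We denote by $\Rep(P,r)$ the affine $\Z$-scheme of functors $\rho$ on $P$ with $\rho(p)=\OO^{r(p)}$. Its points are the families of matrices $\rho_{pq}\colon\rho(p)\to\rho(q)$, for $p\leq q$, with $\rho_{pp}=\mathrm{id}$ and $\rho_{qq'}\rho_{pq}=\rho_{pq'}$.
\end{defn}

The next lemma is a version on the projective line of the von Staudt constructions behind Mn\"ev's theorem (compare \cite{Laf03,LV13}).

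\begin{lem}\label{lem:poset}
There are a finite poset $P$ without isolated elements, a function $r\colon P\to\{1,2\}$ and an open subscheme $Y\subseteq\Rep(P,r)$ such that:
\begin{enumerate}
\item there is a smooth surjection $Y\to S$;
\item for each field-valued point $\rho$ of $Y$ and each nonmaximal $p\in P$, there is $q>p$ such that $\rho_{pq}$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The scheme $S'=S\times\Spec\Z[\tau,1/\tau(1-\tau)]$ is smooth and surjective over $S$. We claim that it can be presented by variables $\xi_i$, for $i$ in a finite set $I\ni0,1$, one of which is $\tau$, by the condition that $\tau(1-\tau)$ is invertible, by $\xi_0=0$, $\xi_1=1$ and by equations
\begin{equation}\label{eq:ternary}
\xi_d=(1-\xi_c)\xi_a+\xi_c\xi_b\qquad\text{for }(a,b,c,d)\in J\subseteq I^4.
\end{equation}
Indeed $S$ has a presentation with the constants $0,1$ and equations of the forms $z=xy$ and $z=x+y$. The equations $z=xy$ and $z=1-x$ are of type \eqref{eq:ternary}. The equation $z=x+y$ is equivalent to $x=(1-\tau)x'$, $y=\tau y'$, $z=(1-\tau)x'+\tau y'$, with new variables $x',y'$.

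Add a symbol $\infty$ to $I$ and a symbol $o$ to $J$, and put
\[
\Pi_o=\{(i,i)\mid i\in I\sqcup\{\infty\}\},\qquad \Pi_{(a,b,c,d)}=\{(\infty,\infty),(0,a),(1,b),(c,d)\}.
\]
The elements of $P$ of rank $2$ are $w$, $w'$ and $l_j$ for $j\in J\sqcup\{o\}$. Those of rank $1$ are $p_i,p'_i$ for $i\in I\sqcup\{\infty\}$ and $q_{jii'}$ for $(i,i')\in\Pi_j$. The order is generated by
\[
p_i<w,\qquad p'_i<w',\qquad l_j<w,w',\qquad q_{jii'}<l_j,\ p_i,\ p'_{i'}.
\]
We define $Y$ by successive open conditions. First we require that the maps attached to $l_j<w$, $l_o<w'$ and $q_{jii'}<p_i$ are invertible, and that those attached to $p_i<w$ and $p'_i<w'$ vanish nowhere. This ensures 2).

Use $l_o$ to identify $\rho(w)$ and $\rho(w')$ with a single module $W$. The $p_i$ and $p'_i$ give line subbundles $P_i,P'_i\subseteq W$, and $l_j$ gives an endomorphism $g_j=\rho_{l_jw'}\rho_{l_jw}^{-1}$ of $W$. Given the map from $q_{jii'}$ to $p_i$, the other maps leaving $q_{jii'}$ exist if and only if $g_jP_i\subseteq P'_{i'}$, and they are then unique. For $j=o$ this says that $P_i=P'_i$.

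Next we require that $W=P_0\oplus P_1$, that $W=P_i\oplus P_\infty$ for $i\in I$, and that each $g_j$ is invertible on $W/P_\infty$. There is a unique coordinate on $\mathbb P(W)$ in which $P_0,P_1,P_\infty$ are $0,1,\infty$. Let $\xi_i$ be the coordinate of $P_i$. Each $g_j$ is a unit times the matrix of an affine map $x\mapsto\alpha+\beta x$, where $\beta$ need not be invertible. For $j=(a,b,c,d)$ the conditions on this map are that it sends $0,1,\xi_c$ to $\xi_a,\xi_b,\xi_d$. They determine $\alpha,\beta$ and impose exactly \eqref{eq:ternary}. Finally we require $\tau(1-\tau)$ to be invertible.

We obtain a morphism $Y\to S'$. The data that it forgets are the coordinate on $\mathbb P(W)$, generators of the line bundles, some units and some invertible matrices. So it is a tower of torsors under smooth groups.
\end{proof}

\begin{defn}
Let $M$ be an abelian group and $f\colon M\to\mathbb N$ a function with finite support and $f(0)=1$. We denote by $X(M,f)$ the $\Z$-scheme of $M$-graded algebra structures on $\bigoplus_m\OO^{f(m)}$ for which the basis vector of degree $0$ is the unit. It is the closed subscheme defined by associativity in the affine space of structure constants $c_{xx'}^{x''}=c_{x'x}^{x''}$. Here $x,x'$ are basis vectors of nonzero degree and $x''$ is a basis vector of degree $\deg x+\deg x'$.
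\end{defn}

Fix $P,r,Y$ as in \ref{lem:poset}. A functor on $P$ gives a sheaf on the complex of chains of $P$, and so a squarefree module in the sense of Yanagawa \cite{Yan03}. We need the following explicit form of this construction. For a point $\rho$ of $\Rep(P,r)$ over a ring $R$, put
\[
C=R[y,x_p\mid p\in P]/(y^2,\ x_p^2,\ x_px_q\text{ for }p,q\text{ incomparable}).
\]
It has the basis $x_K$, $yx_K$, where $K$ runs over the chains of $P$, the empty one included, and $x_K=\prod_{p\in K}x_p$. Put
\[
C'=\bigoplus_{K\neq\emptyset}C'_K,\qquad C'_K=\rho(\max K).
\]
If $p\notin K$ and $K\cup\{p\}$ is a chain, let $x_p$ map $C'_K$ to $C'_{K\cup\{p\}}$ through $\rho$. Otherwise let $x_pC'_K=0$. With $yC'=0$, this makes $C'$ a $C$-module. We set
\[
A(\rho)=C\oplus C',\qquad C'\cdot C'=0.
\]

Let $\Lambda=\Z^{P\sqcup\{\circ,*\}}$, and identify subsets of $P\sqcup\{\circ,*\}$ with their indicator vectors. We grade $A(\rho)$ by $\Lambda$, giving $x_K$, $yx_K$ and $C'_K$ the degrees $K$, $K\cup\{\circ\}$ and $K\cup\{*\}$. Let $h\colon\Lambda\to\{0,1,2\}$ be the rank function and $\Gamma$ its support. Put
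\[
\Gamma_1=\{\{\circ\}\}\cup\{\{p\},\{p,*\}\mid p\in P\},\qquad
\Gamma_s=\{K\cup\{\circ\},\ K\cup\{*\}\mid K\text{ a maximal chain}\}.
\]

\begin{rem}\label{rem:degrees}
The sets $\Gamma_1$ and $\Gamma_s$ are disjoint, and $\{*\}\notin\Gamma$. If $e,e'\in\Gamma$ are nonzero and $e+e'\in\Gamma$, then $e+e'\notin\Gamma_1$ and $e,e'\notin\Gamma_s$.
\end{rem}

\begin{prop}\label{prop:core}
There is an open subscheme $X^\circ\subseteq X(\Lambda,h)$, smooth and surjective over $S$, whose points over a field $\kappa$ are graded algebras $A\simeq A(\rho)$ with $\rho\in Y(\kappa)$. For such an algebra, with maximal ideal $\mathfrak a$, the following hold:
\begin{enumerate}
\item $A$ is generated by $A^1=\bigoplus_{e\in\Gamma_1}A_e$, and the kernel of $\Sym A^1\to A$ is generated by elements of $\Sym^2A^1$;
\item the annihilator of $\mathfrak a$ is $\bigoplus_{e\in\Gamma_s}A_e$.
\end{enumerate}
\end{prop}

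\begin{proof}
For a point $A$ of $X(\Lambda,h)$, call $x_p$ and $y$ the basis vectors of degrees $\{p\}$ and $\{\circ\}$, and put $\rho(p)=A_{\{p,*\}}$. Consider the open subscheme on which $x_K$ and $yx_K$ generate their graded pieces, and multiplication by $x_{K\setminus\{q\}}$ is an isomorphism $\rho(q)\to A_{K\cup\{*\}}$ for each chain $K$ with maximum $q$. On it we define $\rho_{pq}$ by
\begin{equation}\label{eq:rho}
x_qu=x_p\rho_{pq}(u)\qquad\text{for }p<q,\ u\in\rho(p).
\end{equation}
Computing $x_qx_{q'}u$ in two ways, for $p<q<q'$, shows that $\rho$ is a functor. The isomorphisms above identify $A$ with $A(\rho)$, since all the products which vanish by definition in $A(\rho)$ have degree outside $\Gamma$. So this open subscheme is the product of $\Rep(P,r)$ and of the groups $\GL_{h(e)}$ for nonzero $e\in\Gamma\setminus\Gamma_1$. We let $X^\circ$ be the preimage of $Y$.

For 1), take the relations defining $C$, the relations \eqref{eq:rho}, the relations $uu'=yu=0$, and the relations $x_qu=0$ for $u\in\rho(p)$ and $q$ equal or incomparable to $p$. Modulo these, a monomial $x_Ku$ with $u\in\rho(p)$ vanishes unless $p\notin K$ and $K'=K\cup\{p\}$ is a chain. In that case it lies in $x_{K'\setminus\{q\}}\rho(q)$, where $q=\max K'$. Hence the quotient by these relations has dimension at most $\dim A$.

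For 2), the annihilator is graded and contains the pieces in $\Gamma_s$. It does not contain $x_K$, because $yx_K\neq0$. If $K$ is not maximal it does not contain $yx_K$ either. Let $K\neq\emptyset$ be a nonmaximal chain. If $\max K$ is not maximal in $P$, some $x_q$ is injective on $C'_K$ by \ref{lem:poset}. Otherwise enlarging $K$ by an element $q$ does not change its maximum, and $x_q$ is again injective on $C'_K$.
\end{proof}

\section{Filling up a finite grading group}

We keep the notation of the previous section and prove the following result.

\begin{thm}\label{thm:graded}
There is an integer $n$, depending only on $S$, with the following property. If $M$ is a finite abelian group of order at least $n$ and $\sigma\neq\mathrm{id}$ is an automorphism of $M$, there is a subset $M'\subseteq M$ with $M'\cap\sigma M'=\emptyset$ such that $X(M,f)$ realizes $S$, where $f$ is $2$ on $M'$, $0$ on $\sigma M'$ and $1$ elsewhere.
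\end{thm}

Below, ``$M$ large'' means that $|M|$ exceeds a bound depending only on $\Gamma$. The first step is to place $\Gamma$ inside $M$.

\begin{lem}\label{lem:phi}
If $M$ is large, there is a homomorphism $\phi\colon\Lambda\to M$ such that:
\begin{enumerate}
\item if $e,e',e''\in\Gamma$ and $e+e'-e''$ has a coordinate equal to $\pm1$, then $\phi(e+e'-e'')\neq0$; in particular $\phi$ is injective on $\Gamma$;
\item $\sigma\phi(e)\notin\phi(\Gamma)$ for all $e\in\Gamma$ containing $*$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\phi$ uniformly at random. Let $\iota\geq2$ be the index of the fixed subgroup $M^\sigma$, and consider the event that $\phi(e)\notin M^\sigma$ for all $e\in\Gamma$ containing $*$. If $\iota\geq2|\Gamma|$ it has probability at least $1/2$. If $\iota<2|\Gamma|$ it has probability at least $(2|\Gamma|)^{-\rk\Lambda}$, because it occurs when $*$ is the only basis vector mapped outside $M^\sigma$.

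Each equation excluded in 1) has probability $1/|M|$. So has each equation $\sigma\phi(e)=\phi(e')$ with $e\neq e'$ in $\Gamma$, as one sees by varying the image of a basis vector belonging to exactly one of $e,e'$. The number of these equations is independent of $M$. So for $M$ large some $\phi$ in the event above satisfies none of them.
\end{proof}

Fix such a $\phi$ and put
\[
M'=\phi(h^{-1}(2)),\qquad Z_0=\phi(\Gamma)\cup\sigma M',\qquad Z=Z_0\cup\phi(\Gamma-\Gamma).
\]
The function $f$ of \ref{thm:graded} then satisfies $f\circ\phi=h$ on $\Gamma$, and $f=1$ outside $Z_0$. The size of $Z$ is bounded independently of $M$.

We fill the degrees outside $Z_0$ with an algebra whose maximal ideal has cube zero. That general algebras of this shape tend to have only the evident deformations goes back to Iarrobino and Emsalem \cite{IE78}, and rigidity of this kind is also central in \cite{Jel20}. In our graded situation it comes from a random graph.

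\begin{lem}\label{lem:graph}
If $M$ is large, there are a partition $M\setminus Z_0=M_1\sqcup M_2$ with $M_1\cap Z=\emptyset$ and a symmetric relation $\sim$ on $M$ such that $a\sim b$ implies $a,b\in M_1$ and $a+b\in M_2$, and moreover:
\begin{enumerate}
\item for $t\in M_2$ and $m\neq0$, there are $a\sim b$ with $a+b=t$, $b+m\neq0$, $a\not\sim b+m$ and $b\not\sim m$;
\item for $m,m'\neq0$ with $s=m+m'\in M_1\cup\{0\}$, there is $c\in M_1$ with $c+m'\notin Z$, $m\not\sim c+m'$, $m'\not\sim c$ and, if $s\neq0$, $c\sim s$.
\end{enumerate}
\end{lem}

\begin{proof}
Toss independent fair coins, one for each element of $M\setminus Z$ and one for each unordered pair of elements of $M$, possibly equal. Let $M_1$ be the set of elements showing heads and $M_2=M\setminus(Z_0\cup M_1)$. Write $a\sim b$ if $a,b\in M_1$, $a+b\in M_2$ and the pair $\{a,b\}$ shows heads.

Fix any $t\in M$ and $m\neq0$. Call $a$ a candidate if, with $b=t-a$, we have $a,b\notin Z$, $b+m\neq0$ and $a\neq m$. It succeeds if $a$, $b$ and $\{a,b\}$ show heads while $\{a,b+m\}$ and $\{b,m\}$ show tails.

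Fix instead any $m,m'\neq0$ and put $s=m+m'$. Call $c$ a candidate if $c,c+s,c+m'\notin Z$ and $c\neq m$. It succeeds if $c$ shows heads, $\{m,c+m'\}$ and $\{m',c\}$ show tails and, when $s\neq0$, $c+s$ shows tails and $\{c,s\}$ shows heads.

In both problems no coin is required to show both sides, so a candidate succeeds with probability at least $1/32$. Each of the at most five coins used by a candidate $x$ has an entry of the form $\pm x+\text{constant}$. Hence a candidate shares a coin with at most $50$ candidates, itself included. Each problem therefore has at least $\nu=(|M|-3|Z|-1)/50$ candidates with disjoint sets of coins. The probability that some problem has no successful candidate is at most $2|M|^2(31/32)^\nu$, which is less than $1$ for $M$ large. Successful candidates give 1) and 2).
\end{proof}

We identify the piece of degree $\phi(e)$ of $\bigoplus_m\OO^{f(m)}$ with the piece of degree $e$ of $\bigoplus_e\OO^{h(e)}$. For $m\in M_1\cup M_2$ let $v_m$ be the basis vector of degree $m$. We call $\phi(\Gamma_1)\cup M_1$ the \emph{generator degrees} and $\phi(\Gamma_s)\cup M_2$ the \emph{socle degrees}.

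\begin{defn}
A structure constant $c_{xx'}^{x''}$ of $X(M,f)$ is \emph{inner} if it is a structure constant of $X(\Lambda,h)$. It is \emph{outer} if it is not inner, $x$ and $x'$ have generator degrees and $x''$ has a socle degree. Otherwise it is \emph{forbidden}.
\end{defn}

A point $A=\OO\oplus\mathfrak a$ of $X^\circ$ gives a point
\[
B=A\oplus\mathfrak b_1\oplus\mathfrak b_2,\qquad\mathfrak b_i=\bigoplus_{m\in M_i}\OO v_m,
\]
of $X(M,f)$. Here $A$ is a subalgebra, $\mathfrak a$ annihilates $\mathfrak b=\mathfrak b_1\oplus\mathfrak b_2$, and $v_av_b$ is $v_{a+b}$ if $a\sim b$ and $0$ otherwise. Write $\mathfrak m=\mathfrak a\oplus\mathfrak b$.

\begin{lem}\label{lem:tangent}
Let $A\in X^\circ(\kappa)$, where $\kappa$ is a field. Let $\beta\colon\mathfrak m\times\mathfrak m\to B$ be such that $x\star x'=xx'+\varepsilon\beta(x,x')$ is a point of $X(M,f)$ over $\kappa[\varepsilon]/(\varepsilon^2)$. If the inner and outer constants of $\beta$ vanish, then $\beta=0$.
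\end{lem}

\begin{proof}
Associativity of $\star$ says that
\[
\Theta(x,x',x'')=x\beta(x',x'')+\beta(x,x'x'')
\]
is symmetric in $x,x',x''\in\mathfrak m$.

\emph{Step 1: $\beta(\mathfrak m,\mathfrak b_2)=0$.} Let $x\in B_m$ with $m\neq0$, let $t\in M_2$, and take $a,b$ as in \ref{lem:graph}, 1). Since $\beta(v_a,v_b)\in B_t$ is killed by $x$, we have $\Theta(x,v_a,v_b)=\beta(x,v_t)$. On the other hand $v_aB_{b+m}=0$ and $v_bx=0$, so that $\Theta(v_a,v_b,x)=0$.

\emph{Step 2: $\beta$ takes values in $\mathfrak a\oplus\mathfrak b_2$.} Let $x\in B_m$ and $x'\in B_{m'}$, with $m,m'\neq0$ and $s=m+m'\in M_1\cup\{0\}$. Take $c$ as in \ref{lem:graph}, 2). We have $xx'=0$, so that $\Theta(v_c,x,x')=v_c\beta(x,x')$. Moreover $xB_{c+m'}=0$ and $x'v_c=0$, so that $\Theta(x,x',v_c)=0$. Since $v_c$ is injective on $B_s$, we get $\beta(x,x')=0$. In particular $\mathfrak b$ kills all the values of $\beta$.

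\emph{Step 3: $\beta(\mathfrak m,\mathfrak b_1)=0$.} Let $a,b\in M_1$ and $x,x'\in\mathfrak a$. By the first two steps
\[
x\beta(v_a,v_b)=\Theta(x,v_a,v_b)=\Theta(v_a,v_b,x)=0.
\]
By \ref{prop:core}, 2) the element $\beta(v_a,v_b)$ lies in the socle degrees. It is thus given by outer constants, and it vanishes. Since $a\notin\phi(\Gamma-\Gamma)$, we also have $\beta(v_a,\mathfrak a)\subseteq\mathfrak b_2$. So $\beta(v_a,A^1)$ is given by outer constants and vanishes, while
\[
\beta(v_a,xx')=\Theta(v_a,x,x')=\Theta(x,x',v_a)=0.
\]
As $\mathfrak a=A^1+\mathfrak a^2$, the claim follows.

\emph{Step 4: $\beta(A^1,A^1)=0$.} Let $x\in A_e$ and $x'\in A_{e'}$ with $e,e'\in\Gamma_1$, and suppose that $\beta(x,x')\neq0$. The outer and inner constants vanish, so $\beta(x,x')\in A_{e''}$ for some $e''\in\Gamma$ different from $0$ and from $e+e'$. By \ref{lem:phi} all coordinates of $e+e'-e''$ are $0$ or $2$. This means that $e''$ is the symmetric difference of $e$ and $e'$, and that $e\cap e'\neq\emptyset$. Since $\{*\}\notin\Gamma$, the only possibility is
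\[
e=\{p,*\},\qquad e'=\{q,*\},\qquad e''=\{p,q\}.
\]
This shows in particular that $\beta(A^1,y)=0$. In the remaining case $xx'=x'y=0$, so that
\[
y\beta(x,x')=\Theta(y,x,x')=\Theta(x,x',y)=0.
\]
This is a contradiction, because $y$ is injective on $A_{\{p,q\}}$.

\emph{Step 5: $\beta(\mathfrak a,\mathfrak a)=0$.} By Step 4, the quadratic relations of $A$ also hold for $\star$. By \ref{prop:core}, 1) the inclusion of $A^1$ extends to a homomorphism of $M$-graded algebras $A\to(B[\varepsilon],\star)$, which we write $x\mapsto x+\varepsilon\gamma(x)$. Then $\gamma(A_e)\subseteq B_{\phi(e)}=A_e$ and
\[
\beta(x,x')=\gamma(xx')-x\gamma(x')-\gamma(x)x'\qquad\text{for }x,x'\in\mathfrak a.
\]
Hence $\beta(A_e,A_{e'})\subseteq A_{e+e'}$. So $\beta$ is given on $\mathfrak a\times\mathfrak a$ by inner constants, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Let $J$ be the ideal generated by the forbidden constants in the polynomial ring of all structure constants, and $X'\subseteq X(M,f)$ the closed subscheme it defines. The equations of $X(M,f)$ are the coefficients of a basis vector $w$ in $(xx')x''-x(x'x'')$, for basis vectors $x,x',x''$ of nonzero degree. Call such an equation \emph{principal} if $x,x',x'',w$ belong to $A$ and the $\Lambda$-degree of $w$ is the sum of the other three.

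By \ref{rem:degrees}, an inner or outer constant has no factor in a socle degree, and its target is neither in a generator degree nor in degree $0$. So, modulo $J$, only inner constants occur in a triple product. It follows that the nonprincipal equations lie in $J$, and that the principal ones reduce modulo $J$ to the equations of $X(\Lambda,h)$. Therefore
\[
X'=X(\Lambda,h)\times\A^d,
\]
where the coordinates of $\A^d$ are the outer constants. The construction $A\mapsto B$ is a section of $X'\to X(\Lambda,h)$ over $X^\circ$.

Let $B$ be a point of this section, with residue field $\kappa$ and prime ideal $\mathfrak p\supseteq J$ in the polynomial ring. We claim that the nonprincipal equations span $J_{\mathfrak p}/\mathfrak pJ_{\mathfrak p}$. A linear form on this space is a vector $\beta$ over $\kappa$ having only forbidden constants, and its value on an element of $J$ is the derivative of that element at $B$ in the direction $\beta$. Suppose that $\beta$ kills the nonprincipal equations. It kills the differentials of the principal ones too. Indeed, if one factor of a monomial of a principal equation is nonzero at $B$, then that factor is inner, because $A$ is a $\Lambda$-graded subalgebra of $B$ and $\mathfrak{ab}=0$; the other factor is then inner as well. So $\beta$ is a tangent vector of $X(M,f)$ at $B$, and $\beta=0$ by \ref{lem:tangent}. This proves the claim.

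By Nakayama's lemma, $X'$ coincides with $X(M,f)$ on an open neighborhood $U$ of the section. We can take $U\subseteq X^\circ\times\A^d$. Then $U$ is open in $X(M,f)$, and $U\to X^\circ\to S$ is smooth and surjective.
\end{proof}

\section{Singularities of $\GCov$ for nonabelian groups}

Here we deduce Theorem \ref{A} from \ref{thm:graded}. We say that a group scheme $G$ over a nonzero ring $R$ is \emph{split} if $G=\Di(L)\rtimes Q$, where $Q$ is a finite group acting on a finite abelian group $L$ and $R$ is an algebra over $\Z[1/|Q|,\zeta_{|Q|}]$. Such a group is linearly reductive. Over an algebraically closed field every finite linearly reductive group scheme is split \cite[\S2.3]{AOV08}. Theorem \ref{A} is therefore a special case of the next statement.

\begin{thm}\label{thm:Aring}
Let $S$ be a scheme of finite type over $\Z$. There is an integer $n$ such that $\GCov$ realizes $S_R$ for every ring $R$ and every nonabelian split group $G$ over $R$ of order at least $n$.
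\end{thm}

Call an abelian subgroup of a finite group \emph{mobile} if its normalizer is strictly larger than its centralizer.

\begin{lem}\label{lem:mobile}
Every nonabelian finite group has a mobile subgroup. Given $n\geq2$, every nonabelian finite group of sufficiently large order has a mobile subgroup of order at least $n$.
\end{lem}

\begin{proof}
A minimal nonabelian subgroup is solvable \cite{MM03}, so it has an abelian normal subgroup of prime index. The latter is not central in it, and is therefore mobile. Multiplying by the center, we see moreover that a nonabelian group with center of order at least $n$ has a mobile subgroup of order at least $n$.

Let $Q$ be nonabelian and without mobile subgroups of order at least $n$. We claim that a Sylow subgroup $P$ of order at least $n!$ is central in its normalizer. A maximal abelian normal subgroup $A$ of $P$ is its own centralizer in $P$. So $|P|\leq|A|\,|\Aut A|\leq|A|!$ and $|A|\geq n$. Since $A$ is not mobile, we get $P=A$ and then the claim.

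If $Q$ is large enough, it has a Sylow $p$-subgroup $P$ of order at least $n\cdot(n!)!$. By Burnside's normal complement theorem $Q=K\rtimes P$. By the first paragraph $P$ is not central in $Q$, so it does not centralize $K$. For each prime $\ell$, the number of Sylow $\ell$-subgroups of $K$ is prime to $p$, so $P$ normalizes one of them. These subgroups generate $K$, and hence one of them, say $P'$, is not centralized by $P$. By the claim $|P'|<n!$. Thus the centralizer of $P'$ in $P$ has order at least $n$. It is central in the nonabelian group $P'P$, which contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Aring}]
Write $G=\Di(L)\rtimes Q$ and let $Q_0$ be the kernel of $Q\to\Aut L$. The order of $G$ is at most $|L|!\,|Q_0|$, so one of $L$ and $Q_0$ is large when $G$ is.

If $Q_0$ is abelian, then $Q_0\neq Q$. We put $H=\Di(L)\times Q_0$ and choose $g\in Q\setminus Q_0$. If $Q_0$ is not abelian, we put $H=\Di(L)\times H_0$, where $H_0$ is a mobile subgroup of $Q_0$ of maximal order, and we choose $g\in Q_0$ normalizing but not centralizing $H_0$. In both cases $H\simeq\Di(M)$ is an open and closed subgroup of $G$, and $g$ induces an automorphism $\sigma\neq\mathrm{id}$ of $M$. By \ref{lem:mobile}, the order of $M$ tends to infinity with that of $G$. So for large $G$ we can take $M'$ and $f$ as in \ref{thm:graded}.

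The scheme $X(M,f)_R$ is a torsor under $\prod_{m\neq0}\GL_{f(m)}$ over the open substack of $\LAlg^H_R$ where the graded pieces have ranks $f$. By (T2) the composition
\[
X(M,f)_R\longrightarrow\LAlg^H_R\xrightarrow{\ \ind_H^G\ }\LAlg^G_R
\]
is smooth. Let $V_m$ be the character of $H$ given by $m\in M$. Translation by $g$ gives $\ind_H^GV_m\simeq\ind_H^GV_{\sigma m}$. The comodule $\bigoplus_mV_m^{f(m)}$ is obtained from $R[H]$ by replacing $V_{\sigma m}$ with $V_m$ for $m\in M'$. Its induction is therefore isomorphic to $\ind_H^GR[H]=R[G]$. So the composition factors through the open substack $\GCov$, and \ref{thm:graded} concludes the proof.
\end{proof}

\begin{cor}\label{cor:A}
Fix $r\geq1$ and a prime $p$.
\begin{enumerate}
\item For every sufficiently large nonabelian linearly reductive $G$ over $k$, the stack $\GCov$ has irreducible components of each generic multiplicity $1,\dots,r$.
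\item For every sufficiently large nonabelian finite group $G$ of order prime to $p$, there is a $G$-cover of $\Spec\overline{\mathbb F}_p$ which lifts to the Witt vectors of length $r$ but not to those of length $r+1$.
\end{enumerate}
\end{cor}

\begin{proof}
For 1) take $S=\coprod_{i=1}^r\Spec\Z[x]/(x^i)$, and use that smooth morphisms preserve generic multiplicities. For 2) take $S=\Spec\Z/p^r$ and let $R$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Then $\GCov$ has a nonempty open substack which is smooth over $R/p^r$.
\end{proof}

\begin{rem}\label{rem:abelian}
An abelian linearly reductive group over $k$ has the form $G=\Di(M)$, and then $X(M,1)_k$ is a smooth atlas of $\GCov$ defined by binomials. Its reduced irreducible components are toric \cite{ES96}, so their normalizations are Cohen--Macaulay \cite{Hoc72}. Hence neither $\GCov$ nor $\stZ_G$ realizes a normal variety which is not Cohen--Macaulay, such as a normal cone over an abelian surface.
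\end{rem}

\section{Deformations to the normal cone}

This section does not involve covers. All schemes in it are separated and of finite type over a perfect field $k_0$.

\begin{defn}
Let $Y$ be a smooth scheme and $S\subseteq Y$ a closed subscheme with ideal $\mathcal I$. The deformation to the normal cone of $S$ is the relative spectrum
\[
D(S,Y)=\Spec_Y\OO_Y[t,\mathcal I/t],\qquad\text{where }\OO_Y[t,\mathcal I/t]\subseteq\OO_Y[t,t^{-1}].
\]
\end{defn}

This scheme is reduced, $t$ is a nonzerodivisor on it, and the locus $t\neq0$ is $Y\times\mathbb G_m$. If $t$ is a nonzerodivisor on a scheme $T$, the morphisms $T\to D(S,Y)$ compatible with $t$ are the morphisms $T\to Y$ that send the subscheme $t=0$ into $S$. The construction commutes with flat base change on $Y$ and with extension of the ground field.

\begin{lem}\label{lem:transfer}
Let $S\subseteq Y$ and $\Sigma\subseteq Y'$ be closed subschemes of nonempty smooth schemes. If $\Sigma$ realizes $S$, then $D(\Sigma,Y')$ realizes $D(S,Y)$.
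\end{lem}

\begin{proof}
Choose an affine $U$ of finite type with a smooth morphism to $\Sigma$ and a smooth surjection onto $S$. Embed it as a closed subscheme of $Y''=\A^e\times Y\times Y'$, compatibly with these morphisms. We show that $D(U,Y'')\to D(S,Y)$ is smooth and surjective. The same argument shows that $D(U,Y'')\to D(\Sigma,Y')$ is smooth.

Over $t\neq0$ the claim is clear, and the points with $t=0$ lie over $U$. Let $u\in U$. Both $U$ and $Y''\times_YS$ are smooth over $S$. So near $u$ there are functions $g_1,\dots,g_r$ on $Y''$ such that $(\mathrm{pr},g)\colon Y''\to Y\times\A^r$ is smooth and $U$ is the preimage of $S\times0$. Over this neighborhood $D(U,Y'')$ is the pullback of
\[
D(S\times0,Y\times\A^r)\simeq D(S,Y)\times\A^r.
\]
This gives smoothness. It also shows that every point of $D(S,Y)$ with $t=0$ lying over the image of $u$ is attained.
\end{proof}

The next argument is a form of Newton's lemma, as used by Tougeron and Elkik (see \cite{Elk73}).

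\begin{prop}\label{prop:newton}
Let $X$ be an affine, reduced and equidimensional scheme. There is a closed subscheme $S$ of an affine space $\A^n$ such that $D(S,\A^n)$ realizes $X$.
\end{prop}

\begin{proof}
Embed $X$ in $\A^n=\Spec k_0[\xi]$, with ideal $I$ and codimension $r\geq1$. Since $X$ is generically smooth, in the semilocal ring of $\A^n$ at the generic points of $X$ the ideal $I$ is generated by $r$ elements $f=(f_1,\dots,f_r)$ of $I$, and the Jacobian matrix $\partial f$ has a right inverse. Clearing denominators, we find a polynomial $\delta$, which is a nonzerodivisor on $X$, and a polynomial $n\times r$ matrix $B$ such that
\[
\delta I\subseteq(f),\qquad\partial f\cdot B=\delta\cdot\mathrm{id}.
\]
Put $S=V(f,\delta^3)$ and $C=k_0[\xi,f/\delta^3]\subseteq k_0[\xi,\delta^{-1}]$. The open subscheme of $D(S,\A^n)$ where $v=\delta^3/t$ is invertible is $\Spec C[v,v^{-1}]$. So it suffices to show that $\Spec C$ realizes $X$. The locus $\delta\neq0$ of $X$ is smooth, and is realized by the smooth locus of $\Spec C$. It remains to realize a neighborhood of $X\cap V(\delta)$.

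Define $\Phi\colon\A^n\times\A^r\to\A^n$ by $\Phi(\xi,u)=\xi+\delta^2Bu$. By Taylor expansion there are a vector of polynomials $q(\xi,u)$ and a polynomial $q'(\xi,u)$ with
\[
f\circ\Phi=f+\delta^3(u+\delta q),\qquad\delta\circ\Phi=\delta(1+\delta q').
\]
Let $\Omega\subseteq\A^n\times\A^r$ be the open subscheme where $1+\delta q'$, $\det\partial_\xi\Phi$ and $\det\partial_u(u+\delta q)$ are invertible. These functions are congruent to $1$ modulo $\delta$, so $\Omega$ contains $V(\delta)$.

The scheme $X'=\Omega\cap\Phi^{-1}(X)$ is smooth over $X$, and its image contains $X\cap V(\delta)$. Let $X''\subseteq\Spec C\times_{\A^n}\Omega$ be defined by the $r$ equations
\[
f/\delta^3+u+\delta q=0.
\]
It is \'etale over $\Spec C$. These equations express the generators $f/\delta^3$ as polynomials in $\xi$ and $u$, so $X''$ is also a closed subscheme of $\Omega$. By flatness over $X$ and over $C$, the function $\delta$ is a nonzerodivisor on both $X'$ and $X''$. Where $\delta\neq0$, both are defined by $f\circ\Phi=0$. Hence $X'=X''$, and this scheme gives the required realization.
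\end{proof}

\section{Singularities of the main component}

We now prove Theorems \ref{B} and \ref{C}. Throughout the section $k$ is algebraically closed, $F$ is a finite group of order invertible in $k$, and $E=k[F]$ is the algebra of functions on the trivial $F$-torsor. We write $E_T=E\otimes\OO_T$.

\begin{defn}
For $c\geq1$, let $Y_c$ be the scheme of sequences $(U_m)_{m\geq0}$ of $F$-stable subbundles of $E$ with $U_0=k\cdot1$ and $U_m=E$ for $m\geq c$. Let $\Sigma_c\subseteq Y_c$ be the closed subscheme where $U_mU_{m'}\subseteq U_{m+m'}$ for all $m,m'$. Put $D_c=D(\Sigma_c,Y_c)$.
\end{defn}

By the isotypic decomposition, $Y_c$ is a disjoint union of products of Grassmannians, and so it is smooth. The scheme $\Sigma_c$ parametrizes certain graded subalgebras $\bigoplus U_mz^m$ of $E[z]$, that is, certain curve singularities with an action of $F$.

Let $N\geq3c+2$. If $t$ is a nonzerodivisor on $T$, a morphism $T\to D_c$ compatible with $t$ is a sequence $(U_m)$ such that the sheaves $L_m=U_m+tE_T$ satisfy $L_mL_{m'}\subseteq L_{m+m'}$. Locally we can write $E_T=U_m\oplus U'_m$ equivariantly, and then $L_m=U_m\oplus tU'_m$ is isomorphic to $E_T$. Therefore
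\begin{equation}\label{eq:cover}
\alA=\bigoplus_{m=0}^{N-1}L_mz^m\subseteq E_T[z]/(z^N-t)
\end{equation}
is a subalgebra and an $(F\times\mu_N)$-cover, where $z$ has degree $1$. Its formation commutes with pullbacks for which $t$ remains a nonzerodivisor. It is a torsor where $t\neq0$, so it defines a morphism $D_c\to\stZ_{F\times\mu_N}$.

\begin{thm}\label{thm:chart}
If $N\geq3c+2$, the morphism $D_c\to\stZ_{F\times\mu_N}$ is smooth.
\end{thm}

\begin{proof}
Put $G=F\times\mu_N$ and let $Z\to\stZ_G$ be a smooth atlas of finite type, with cover $\alB=\bigoplus_{m=0}^{N-1}\alB_m$. Each $\alB_m$ is locally the regular representation of $F$, so $\ell_m=\alB_m^F$ is a line bundle. Call a $Z$-scheme $T$ of finite type \emph{admissible} if it is reduced and the open subscheme $j\colon T^\circ\to T$ where $\alB$ is a torsor is dense. Smooth $Z$-schemes of finite type are admissible. So is $D_c\times_{\stZ_G}Z$, which is smooth over $D_c$. We will construct a smooth $Z$-scheme which has the same admissible points as $D_c\times_{\stZ_G}Z$. By Yoneda's lemma the two are then isomorphic.

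On an admissible $T$ we regard $\alB$ as a subalgebra of $\alB^\circ=j_*j^*\alB$. The local generators of the $\ell_m$ are units of $\alB^\circ$. Consider the following conditions.
\begin{enumerate}
\item[(i)] The product $\ell_a\otimes\alB_m\to\alB_{a+m}$ is an isomorphism whenever $a,m\geq c$ and $a+m<N$.
\item[(ii)] The algebra $\alE=\ell_c^{-1}\alB_c$ is the algebra of an $F$-torsor.
\end{enumerate}
Under (i) we have $\alB_c\alB_c\subseteq\alB_{2c}=\ell_c\alB_c$, so $\alE$ is indeed a subalgebra of $\alB^\circ$. Its product comes from $\alB_c\otimes\alB_c\to\alB_{2c}\simeq\ell_c\otimes\alB_c$, and so it commutes with arbitrary base change. Both conditions are open, and the covers \eqref{eq:cover} satisfy them. We may thus replace $Z$ by the open subscheme where they hold.

Let $Z_1\to Z$ be the $(F\times\mathbb G_m)$-torsor of pairs $(\iota,z)$, where $\iota\colon\alE\to E$ is an equivariant isomorphism of algebras and $z$ is a generator of $\ell_{c+1}\otimes\ell_c^{-1}$. On an admissible $T$ over $Z_1$ we view $z$ as an $F$-invariant unit of $\alB^\circ$ of degree $1$. We claim that
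\begin{equation}\label{eq:bulk}
\ell_m=z^m\OO_T,\qquad\alB_m=z^m\alE\qquad\text{for }c\leq m<N.
\end{equation}
Taking invariants in (i) gives $\ell_a\ell_m=\ell_{a+m}$ in the same range. If $c\leq m\leq2c$, then $\ell_{c+1}\ell_m=\ell_c\ell_{m+1}$. If $2c\leq m<N-1$, then $\ell_m=\ell_c\ell_{m-c}$ and $\ell_{m+1}=\ell_{c+1}\ell_{m-c}$. In both cases $\ell_{m+1}=z\ell_m$. In particular $z^c\ell_c=\ell_{2c}=\ell_c^2$, which gives the first equality. For the second, $\ell_c\alB_m=\alB_{c+m}=\ell_m\alB_c$ if $m\leq2c$, and $\alB_m=\ell_{m-c}\alB_c$ if $m\geq2c$.

Put $t=z^N$. The inclusion $\ell_{N-c}\ell_{2c}\subseteq\ell_c$ shows that $t\in\OO_T$. It is invertible on $T^\circ$, and hence a nonzerodivisor. Put $L_m=z^{-m}\alB_m$. For $0\leq m<c$, the inclusions $\ell_c\alB_m\subseteq\alB_{c+m}$ and $\ell_{N-c}\alB_{c+m}\subseteq\alB_m$, together with \eqref{eq:bulk}, give
\[
t\alE\subseteq L_m\subseteq\alE.
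\]
Using $\iota$, we have identified $\alB$ with the subalgebra $\bigoplus L_mz^m$ of $E_T[z]/(z^N-t)$. All the maps used are multiplication maps of $\alB$, so this identification is compatible with pullback between admissible schemes.

Let $Z_2\to Z_1$ be the scheme of $F$-stable subbundles $U_m\subseteq L_m$, for $0\leq m<c$, with $U_0=\OO\cdot1$, such that $U_m\to E$ is injective on fibers and
\[
U_m\oplus E\longrightarrow L_m,\qquad(u,e)\longmapsto u+te
\]
is surjective. It is open in a disjoint union of products of Grassmann bundles, so it is smooth over $Z$.

An admissible point of $Z_2$ gives a nonzerodivisor $t$ and subbundles $U_m\subseteq E_T$ with $L_m=U_m+tE_T$. It thus gives a point of $D_c$ and an isomorphism of the cover \eqref{eq:cover} with $\alB$. Conversely, consider an admissible point of $D_c\times_{\stZ_G}Z$. The cover over $D_c$ is not a torsor at the points where $t=0$, since there the product of the generators of $\ell_c$ and $\ell_{N-c}$ vanishes. So $t$ is a nonzerodivisor on $T$, and the given isomorphism $\alA\simeq\alB$ transports the evident $\iota$, $z$ and $U_m$ from \eqref{eq:cover} to $\alB$. The two constructions are inverse to each other, because over $T^\circ$ the cover is generated by $\alE$ and $z$. Hence $D_c\times_{\stZ_G}Z\simeq Z_2$.
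\end{proof}

We use the Mn\"ev--Sturmfels theorem in the form proved by Lee and Vakil \cite{LV13}. An \emph{incidence scheme} parametrizes labeled points and lines in $\mathbb P^2_\Z$. The points are distinct, the lines are distinct, the first four points are the standard frame, each line contains at least three of the points, and each point is required either to lie or not to lie on each line. The theorem says that every point of a scheme of finite type over $\Z$ is in the image of a smooth morphism from an open subscheme of an incidence scheme.

\begin{lem}\label{lem:incidence}
Let $S$ be a scheme of finite type over $\Z$. There is an integer $c$, depending only on $S$, such that $\Sigma_c$ realizes $S_k$ whenever $F$ has an irreducible representation $V$ of dimension at least $3$.
\end{lem}

\begin{proof}
Since $S$ is quasi-compact, it suffices to realize a given incidence scheme $\mathcal I$ for all large $c$. The space $V'=\Hom^F(V,E)$ has dimension $\dim V\geq3$. Let $\mathcal I'$ parametrize subspaces of $V'$: one subspace $P_i$ of dimension $1$ for each point, one subspace $Q_j$ of dimension $2$ for each line, with $j\geq1$, and one subspace $Q_0$ of dimension $3$. We impose $P_i\subseteq Q_j$ for $(i,j)\in\Pi$, where $\Pi$ consists of the required incidences and of all the pairs $(i,0)$.

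Consider the open subscheme of $\mathcal I'$ where the required non-incidences and distinctness hold and the first four points are a frame of $\mathbb P(Q_0)$. There each $Q_j$ with $j\geq1$ is spanned by two of the $P_i$, and so lies in $Q_0$. This open subscheme is therefore the product of $\mathcal I_k$ and of the smooth variety of framed planes in $\mathbb P(V')$. Thus $\mathcal I'$ realizes $\mathcal I_k$, and it is enough to find $\mathcal I'$ as an open subscheme of $\Sigma_c$.

Choose pairwise distinct powers $\alpha_i,\beta_j$ of $10$, an integer $b$ larger than ten times each of them, and $c\geq3b$. Put
\[
a_i=b+\alpha_i,\qquad e_{ij}=b+\beta_j-\alpha_i\ \text{ for }(i,j)\in\Pi,\qquad d_j=2b+\beta_j.
\]
Distinct powers of $10$ satisfy no nontrivial linear relation with integer coefficients of absolute value at most $9$. So these integers are distinct, and $d_j$ is a sum of two of the numbers $a_i,e_{i'j'}$ only in the ways $d_j=a_i+e_{ij}$. Consider the sequences with
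\[
U_{a_i}=V\otimes P_i,\qquad U_{e_{ij}}=k\cdot1,\qquad U_{d_j}=V\otimes Q_j,
\]
where $V\otimes V'\subseteq E$ is the isotypic component and $P_i,Q_j$ are arbitrary subspaces of the dimensions above. For the other $m>0$ take $U_m=0$ if $m<3b/2$ and $U_m=E$ otherwise. These sequences form a connected component of $Y_c$, since we have only fixed the isomorphism type of each $U_m$.

The $a_i$ and $e_{ij}$ lie between $0.9b$ and $1.1b$, and the $d_j$ between $2b$ and $2.1b$. So, if $m,m'>0$ and $U_m,U_{m'}\neq0$, then $U_{m+m'}=E$ unless $\{m,m'\}=\{a_i,e_{ij}\}$. In this last case the condition $U_mU_{m'}\subseteq U_{m+m'}$ reads $P_i\subseteq Q_j$. The part of $\Sigma_c$ in this component is therefore $\mathcal I'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply \ref{prop:newton} over the prime field and extend scalars to $k$. We find a closed subscheme $S_k\subseteq\A^e_k$, where $S$ is of finite type over $\Z$, such that $D(S_k,\A^e_k)$ realizes $X_k$. Take $c$ as in \ref{lem:incidence} and put $n=3c+2$. By \ref{lem:transfer} the scheme $D_c$ realizes $D(S_k,\A^e_k)$, and hence $X_k$. For $N\geq n$ the composition
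\[
D_c\longrightarrow\stZ_{F\times\mu_N}\longrightarrow\stZ_G
\]
is smooth by \ref{thm:chart} and (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Consider the forgetful morphism $\pi\colon\GHilb(W)\to\GCov$. Its fiber over a cover $\alA$ of $T$ is the scheme of equivariant maps $W^\vee\otimes\OO_T\to\alA$ whose image generates $\alA$ as an algebra. This is open in the vector bundle $(\alA\otimes W)^G$, so $\pi$ is smooth. It is surjective because $W^\vee$ surjects onto the regular representation. Flat morphisms preserve schematic closures of open substacks, so $\Hilb^G(W)=\pi^{-1}(\stZ_G)$. Pulling back along $\pi$ the realizations given by Theorems \ref{A} and \ref{B} proves both claims.
\end{proof}

\end{document}
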